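\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Alg}{\mathrm{Alg}_{\fP}}
\newcommand{\coAlg}{\mathrm{coAlg}^{conil}_{\fC}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\cone}{\mathrm{cone}}

\begin{document}
\title{Koszul Duality without Flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
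Kelly proved that Koszul duality for chain complexes in an exact category is an equivalence of $(\infty,1)$-categories, and that it comes from a Quillen equivalence when, among other conditions, every object is flat. We construct a Quillen equivalence, on all conilpotent coalgebras, with no flatness hypothesis. It applies to cooperads with a Poincar\'e--Birkhoff--Witt property, which include the Koszul duals of the associative, Lie, and commutative operads, and all bar constructions. For Koszul operads over $\Q$ this property is also necessary, if cofree coalgebras are to be fibrant. Without it, the coalgebra side may admit no model structure with the required weak equivalences.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Background and Motivation}
A twisting morphism $\alpha:\fC\to\fP$ from a cooperad to an operad gives a bar-cobar adjunction
$$\Omega:\coAlg\rightleftarrows\Alg:B.$$
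A morphism of coalgebras is an \emph{$\alpha$-weak equivalence} if $\Omega$ sends it to a weak equivalence. Over a field, and for Koszul $\alpha$, one expects these to be the weak equivalences of a model structure for which the adjunction is a Quillen equivalence. This was proved by Hinich \cite{Hin} for Lie algebras, by Lef\`evre-Hasegawa \cite{LH} for associative algebras, by Vallette \cite{Val} for Koszul operads in characteristic zero, and by Le Grignou and Roca i Lucio \cite{LGR} for quasi-planar cooperads in any characteristic. See \cite{PRY} for recent developments, again over a field. Drummond-Cole and Hirsh \cite{DCH} allow non-Koszul twisting morphisms, and suggest that Vallette's results should persist over a commutative ring. Model structures on coalgebras over a ring are constructed in \cite{HKRS}, but their weak equivalences are created by the forgetful functor.

The closest work to ours is that of Kelly \cite{Kel}. He replaces vector spaces by a \emph{Koszul category} ${}_R\mathrm{Mod}(Ch(\cE))$, with $\cE$ exact. His main theorem says that a Koszul morphism induces an equivalence of $(\infty,1)$-categories between $\fP$-algebras and a suitable category of conilpotent coalgebras, localised at the $\alpha$-weak equivalences. He obtains a Quillen equivalence only under further hypotheses \cite[Section 4.6]{Kel}, one of which is that every object of $\cE$ is flat. For modules over a commutative ring this forces the ring to be von Neumann regular. It excludes $\Z$, $\Q[t]$, most categories of sheaves of modules, and the motivating example $Ind(Ban_{\mathbb{C}})$. The purpose of this paper is to remove that hypothesis where possible, and to locate the obstruction elsewhere.

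\subsection*{Outline of Results}
We use three conditions, none of which mentions flatness. The morphism $\alpha$ is \emph{split Koszul} if its Koszul complex is contractible in positive weights. The operad $\fP$ is \emph{Hurewicz admissible} if freely adjoining a contractible complex to an algebra is a chain homotopy equivalence. This is automatic over $\Q$ and for non-symmetric operads. The cooperad $\fC$ has the \emph{PBW property} if $\fC(V\oplus K)$ is cofree as a right $\fC$-comodule in the variable $V$. Our main result is the following (Theorem \ref{main}).

\begin{thm}\label{intromain}
Let $\alpha:\fC\to\fP$ be a split Koszul morphism in a strong Koszul category. Suppose that $\fP$ is admissible and Hurewicz admissible, and that $\fC$ has the PBW property. Then the category of all conilpotent $\fC$-coalgebras has a combinatorial model structure whose weak equivalences are the $\alpha$-weak equivalences. There are left Quillen equivalences
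$$\coAlg\xrightarrow{\;\Omega\;}\Alg^{\cV}\xleftarrow{\;Id\;}\Alg,$$
where $\Alg$ has the transferred model structure, and $\Alg^{\cV}$ is a model structure on the same category with the same weak equivalences and fibrant objects.
\end{thm}

In particular, Lef\`evre-Hasegawa's Quillen equivalence has an analogue over every commutative ring, and Hinich's has one over every commutative $\Q$-algebra. The same is true for sheaves of modules and for ind-Banach modules (Corollary \ref{examples}). The theorem also applies to the universal twisting morphism $B\fP\to\fP$ of every augmented operad that is admissible and Hurewicz admissible. For such operads, the coalgebra side of Kelly's equivalence is therefore presented by a model category once $\fC$ is replaced by $B\fP$ (Remark \ref{allkoszul}).

One would like to keep an arbitrary $\fC$, but this is impossible (Theorem \ref{converse}).

\begin{thm}\label{introconverse}
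Let $\fP$ be a quadratic Koszul operad over $\Q$, generated in arities at least $2$, and let $\alpha:\fC\to\fP$ be the canonical morphism from its Koszul dual cooperad. The conclusion of Theorem \ref{intromain} holds in every strong Koszul category enriched over $\Q$ if and only if $\fC$ has the PBW property.
\end{thm}

Thus the conclusion fails for Poisson algebras over $\Q[t]$. Two further examples show that the most literal extensions of the results over a field are false. For magmatic algebras over $\Z$ or $\Q[t]$, no model structure at all has the $\alpha$-weak equivalences as its weak equivalences (Proposition \ref{mag}). Even for associative and Lie algebras, $\Alg^{\cV}$ cannot be replaced by $\Alg$ (Proposition \ref{noleft}). The model structures we construct depend on a choice of generating cofibrations, and not every coalgebra is cofibrant.

Several ideas in the proof are borrowed. Factorising a morphism by pulling back a bar construction is due to Hinich \cite{Hin}. The structures $\Alg^{\cV}$ are combinatorial versions of Cole's mixed model structures \cite{Cole}; Hurewicz structures on algebras appear in \cite{HKRS} and \cite[Section 2.4]{Kel}. The formulation of PBW theorems by free right modules is due to Dotsenko--Tamaroff \cite{DT} and Khoroshkin \cite{Kho}. The new difficulty is that, without flatness, the coradical filtration need not be a coalgebra filtration, and limits of coalgebras are hard to compute. We avoid that filtration altogether. Instead we show that certain natural operators are invertible on cofree coalgebras, and descend along split equalisers.

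\subsection*{Structure of the Paper}
Section \ref{secadd} uses no model structure, and contains the key result on pullbacks of coalgebras. In Section \ref{secalg} we construct the model structures $\Alg^{\cV}$. The main theorem is proved in Section \ref{secmain}, and its converse in Section \ref{secconverse}. Section \ref{secex} gives applications and counterexamples.

\subsection*{Notation and Conventions}
\begin{itemize}
\item $\cE$ is a locally presentable, closed symmetric monoidal additive category, $R$ is a commutative monoid in $Ch(\cE)$, and $\cM={}_R\mathrm{Mod}(Ch(\cE))$.
\item A \textbf{graded} object or map is one of $R$-modules with the differentials forgotten. \textbf{Split} monomorphisms and epimorphisms are those that split as graded maps.
\item Homotopies are $R$-linear chain homotopies. For morphisms of (co)algebras, `split' and `homotopy equivalence' refer to the underlying morphism in $\cM$.
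\item $\cone(V)$ is the cone of $Id_V$, and $D(V)$ is the shift of $\cone(V)$ that comes with a split epimorphism $D(V)\to V$.
\end{itemize}
We use two elementary facts. First, a split monomorphism (resp.\ epimorphism) is a homotopy equivalence precisely if its cokernel (resp.\ kernel) is contractible. Second, let $X=\bigoplus_\beta X_\beta$ be indexed by a well-ordered set, and suppose that $u$ maps each $X_\beta$ to $\bigoplus_{\gamma<\beta}X_\gamma$. Then $1+u$ is invertible, by transfinite induction.

\section{Operadic Algebra in Additive Categories}\label{secadd}

\subsection{Twisting Morphisms}\label{subsectw}
We follow \cite{LV} and \cite[Section 1]{Kel}. Symmetric sequences vanish in arity $0$, and a sequence $X$ acts on $\cM$ by $X(V)=\bigoplus_nX(n)\otimes_{\Sigma_n}V^{\otimes n}$. Operads and cooperads are monoids and comonoids for the corresponding composite product. Non-symmetric ones are regarded as symmetric ones with free actions.

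Fix a twisting morphism $\alpha:\fC\to\fP$, and \textbf{weight} decompositions of the underlying graded sequences
$$\fC=\bigoplus_{w\ge0}\fC_w,\qquad\fP=\bigoplus_{w\ge0}\fP_w,\qquad\fC_0=\fP_0=I.$$
We require that the positive weight parts $\overline{\fC}$ and $\overline{\fP}$ be subcomplexes, that $\overline{\fP}$ be an ideal, and that $\alpha$ factor through a map $\overline{\fC}\to\overline{\fP}$. The decomposition map of $\fC$ must preserve weight. The differentials, the composition of $\fP$, and $\alpha$ must not raise it. Keeping only their weight-preserving parts gives a twisting morphism $\gr\,\alpha:\gr\,\fC\to\gr\,\fP$. Note that $\gr\,\fC$ and $\fC$ have the same underlying graded cooperad.

A \textbf{coalgebra} always means a conilpotent one, that is, a coalgebra $\Delta:Y\to\fC(Y)$ over the comonad $\fC$. It carries no filtration. We write $\Delta=\eta+\overline{\Delta}$, where $\eta:Y\to\fC(Y)$ is the inclusion and $\overline{\Delta}$ lands in $\overline{\fC}(Y)$. The counit is $\epsilon:\fC(Y)\to Y$. The category $\coAlg$ is locally presentable \cite[Proposition A.1]{CR}, and its colimits are computed in $\cM$. Any $V\in\cM$ may be regarded as a trivial algebra or coalgebra, and then $BV=\fC(V)$ and $\Omega V=\fP(V)$.

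The \textbf{curvature} of a graded map $\tau:Y\to A$ from a coalgebra to an algebra is
$$c(\tau)=\partial\tau+\gamma_A\,\alpha(\tau)\,\Delta,$$
where $\alpha(\tau):\fC(Y)\to\fP(A)$ applies $\tau$ to every input. Morphisms $\Omega Y\to A$, and morphisms $Y\to BA$, correspond to maps of curvature zero. For any $\tau$ we have the Bianchi identity
\begin{equation}\label{bianchi}
\partial c(\tau)=-\gamma_A\,\alpha(\tau;c(\tau))\,\Delta,
\end{equation}
in which $c(\tau)$ is applied to exactly one input. Indeed, if $f:Y\to BA$ is the graded coalgebra map induced by $\tau$, then $df-fd$ is the $f$-coderivation induced by $c(\tau)$, and it anticommutes with the differentials.

\begin{defn}
The morphism $\alpha$ is \textbf{split Koszul} if the positive weight part of $\gr\,\fP\circ_{\gr\,\alpha}\gr\,\fC$ is contractible as a complex of symmetric sequences.
\end{defn}

\begin{lem}\label{counit}
If $\alpha$ is split Koszul, then the counit $\Omega BA\to A$ is a homotopy equivalence for every algebra $A$.
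\end{lem}
\begin{proof}
Filter $\Omega BA=\fP(\fC(A))$ by total weight. The inclusions are split, and the bottom term is $A$. The bar differential lowers weight, so the other quotients are the positive weight parts of $(\gr\,\fP\circ_{\gr\,\alpha}\gr\,\fC)(A)$. These are contractible, so $\Omega BA$ is the direct sum of $A$ and a contractible complex. The counit is the identity on $A$.
\end{proof}

\subsection{Lifting Twisting Morphisms}

\begin{lem}\label{recursion}
Let $Y$ be a graded coalgebra and $L$ a graded object. Given graded maps $\phi:Y\to L$ and $\Phi:\overline{\fC}(Y\oplus L)\to L$, there is a unique graded map $u:Y\to L$ such that
$$u=\phi+\Phi\,\overline{\fC}(1,u)\,\overline{\Delta}.$$
\end{lem}
\begin{proof}
Let $\Theta$ be the graded coalgebra endomorphism of $\fC(Y\oplus L)$ whose projection to $Y\oplus L$ is the identity on $Y\oplus L$ and $(0,-\Phi)$ on $\overline{\fC}(Y\oplus L)$. Then $\Theta-1$ lowers weight, so $\Theta$ is invertible. Graded coalgebra maps $Y\to\fC(Y\oplus L)$ correspond to pairs of graded maps $a:Y\to Y$ and $u:Y\to L$. Composition with $\Theta$ is the bijection $(a,u)\mapsto(a,u-\Phi\,\overline{\fC}(a,u)\overline{\Delta})$. Now take the preimage of $(1,\phi)$.
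\end{proof}

\begin{defn}
A morphism of algebras is a \textbf{Hurewicz cofibration} if it has the left lifting property against all morphisms of algebras that are split epimorphisms with contractible kernel.
\end{defn}

\begin{prop}\label{lifting}
If a morphism of coalgebras $i:X\to X'$ is a split monomorphism, then $\Omega(i)$ is a Hurewicz cofibration.
\end{prop}
\begin{proof}
Let $p:A\to A'$ be a split epimorphism of algebras with contractible kernel $L$. Choose a contraction $h$ of $L$ with $h^2=0$. A lifting problem consists of maps $\tau_X:X\to A$ and $\sigma:X'\to A'$ of curvature zero with $p\tau_X=\sigma i$. Using the splittings, choose a graded map $\tau_0:X'\to A$ with $\tau_0i=\tau_X$ and $p\tau_0=\sigma$.

For any graded map $u:X'\to L$, the curvature $c(\tau_0+u)$ lands in $L$. Consider the equation
$$u=-h\bigl(c(\tau_0+u)-\partial u\bigr).$$
After extending $h$ to $A$ by a graded projection onto $L$, it has the form in Lemma \ref{recursion}. Let $u$ be its solution. Both $ui$ and $0$ solve the corresponding equation on $X$, so $ui=0$.

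Put $\tau=\tau_0+u$ and $c=c(\tau)$. As $hu=0$, we have $h\partial u=u$, and the equation says that $hc=0$. Hence, by \eqref{bianchi},
$$c=h\partial c=-h\,\gamma_A\,\alpha(\tau;c)\,\Delta.$$
This is again an equation as in Lemma \ref{recursion}, for a map to a shift of $L$, and $0$ is a solution. So $c=0$, and $\tau$ is the required lift.
\end{proof}

\subsection{The PBW Property}
Regard $\fC(V\oplus K)$ as a graded symmetric sequence in two colours $V$ and $K$. It is the product $\fC(V)\times\fC(K)$ of graded coalgebras, and it is a right $\fC$-comodule in the variable $V$, with coaction
$$\rho=\Delta\times1:\fC(V\oplus K)\to\fC(\fC(V)\oplus K).$$

\begin{defn}
The cooperad $\fC$ has the \textbf{PBW property} if there is a weight-graded two-coloured sequence $G$, and a weight-preserving graded map $r:\fC(V\oplus K)\to G(V,K)$, such that
\begin{equation}\label{pbw}
r\rho:\fC(V\oplus K)\to G(\fC(V),K)
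\end{equation}
is an isomorphism.
\end{defn}

The map \eqref{pbw} is a map of comodules. Any graded coalgebra map $f:\fC(V)\to\fC(V')$ equals $\fC(\epsilon f)\Delta$. It follows that \eqref{pbw} identifies $f\times1$ with $G(f,K)$.

\begin{example}\label{pbwex}
The PBW property is unaffected by operadic shifts. It holds in the following cases. In the first three, $r$ is the projection onto $G$, and \eqref{pbw} expresses a unique decomposition of words, monomials, or trees.
\begin{enumerate}
\item For the coassociative cooperad, $G$ is spanned by the words with no two adjacent $V$-letters.
\item For the cocommutative cooperad, $G$ is spanned by the monomials with at most one $V$-letter.
\item For a cooperad that is cofree as a graded cooperad, such as a bar construction, $G$ is spanned by the trees in which every vertex lies between the root and some $K$-leaf.
\item For the coLie cooperad over $\Q$ we argue dually. Lazard elimination gives $Lie(V\oplus K)=Lie(V)\oplus Lie(T(V)\otimes K)$, and symmetrisation gives $T(V)\cong S(Lie(V))$. So $Lie(V\oplus K)$ is the free right module on $V\oplus Lie(S(V)\otimes K)$.
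\end{enumerate}
\end{example}

\subsection{Pullbacks of Coalgebras}

\begin{thm}\label{pullback}
Suppose that $\alpha$ is split Koszul and that $\fC$ has the PBW property. Let $A\to A_0$ be a split epimorphism of algebras, let $Y\to BA_0$ be any morphism of coalgebras, and put $Z(Y)=Y\times_{BA_0}BA$. Then the natural morphism
$$\Omega Z(Y)\to\Omega Y\times_{A_0}A$$
is a homotopy equivalence.
\end{thm}
\begin{proof}
Let $T(Y)$ be the cone of this morphism. Let $K$ be the kernel of $A\to A_0$, and fix a graded splitting $A=A_0\oplus K$.

\emph{Step 1: the underlying graded object.} The forgetful functor from coalgebras over $BA_0$ to $\cM$ has the right adjoint $UV=B(V\times A_0)$, where $V$ is a trivial algebra. Thus $Y$ is the equaliser of a pair $UY\rightrightarrows UUY$, and this equaliser is split in $\cM$. Since $B$ preserves limits, $Z(UV)=B(V\times A)$. As a graded coalgebra this is $\fC(V\oplus A_0)\times\fC(K)$. By \eqref{pbw} it is therefore $G(UV,K)$, naturally for all morphisms $UV\to UV'$ over $BA_0$.

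Applying $G(-,K)$ to our split equaliser gives a split equaliser of graded objects. This is preserved by $\fC$, so it computes the equaliser of the coalgebra morphisms $Z(UY)\rightrightarrows Z(UUY)$, which is $Z(Y)$. Hence, as graded objects and naturally in $Y$, we have $Z(Y)=G(Y,K)$ and
$$T(Y)=\bT(Y,K):=s\,\fP(G(Y,K))\oplus\fP(Y)\oplus K.$$
Here $s$ is the suspension, and $\bT$ is a weight-graded two-coloured sequence.

\emph{Step 2: a contraction.} In this step only, replace $\alpha$ by $\gr\,\alpha$, take $A_0=0$, and let $A=K$ be a trivial algebra. This does not change $\bT$. For $V\in\cM$ put $\bT_1(V,K)=T(\fC(V))$. This is the cone of the projection
$$(\fP\circ_\alpha\fC)(V\oplus K)\to(\fP\circ_\alpha\fC)(V)\oplus K.$$
So $\bT_1$ is a weight-graded complex of two-coloured sequences. It is contractible: in weight $0$ the projection is an isomorphism, and in positive weights both sides are contractible.

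For any coalgebra $Y$, the morphism $\bT(\Delta,K):T(Y)\to\bT_1(Y,K)$ is a chain map with graded retraction $\bT(\epsilon,K)$. Therefore
\begin{equation}\label{dformula}
d_{T(Y)}=\bT(\epsilon,K)\;d_{\bT_1}\;\bT(\eta+\overline{\Delta},K).
\end{equation}
Dropping $\overline{\Delta}$ from this formula defines a weight-preserving differential on the sequence $\bT$. It squares to zero, since it is the differential of $T(V)$ when we work in the category of two-coloured sequences itself and take for $V$ and $K$ the two generators, with trivial structures. Call the resulting complex $\bT_0$.

Now take $Y=\fC(V)$. Define the \emph{inner weight} $m$ on $\bT(\fC(V),K)$ to be the sum of the weights of the inputs from $\fC(V)$. The operator $\bT(\epsilon,K)d_{\bT_1}$ is natural in the complex $Y$, so it preserves this sum. The terms of \eqref{dformula} that involve $\overline{\Delta}$ lower it. Restoring $\gr$ to the notation, we get
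\begin{equation}\label{inner}
d_{\bT_1(V,K)}=d_{\bT_0(\gr\,\fC(V),K)}+(\text{terms lowering }m).
\end{equation}

We claim that $\bT_0$ is contractible. Suppose that it is so in weights less than $w$. By \eqref{inner}, the weight $w$ part of $\bT_1$ has a finite filtration by $m$, with split inclusions. The bottom term is the weight $w$ part of $\bT_0$. The other quotients are summands of lower weight parts of $\bT_0$ evaluated on $(\gr\,\fC(V),K)$, so they are contractible. As $\bT_1$ is contractible, the claim follows. Choose a weight-preserving contraction $h$ of $\bT_0$.

\emph{Step 3: the general case.} Return to the original data. By Step 1, $h$ acts on $T(Y)$, naturally in $Y$. Put $\varphi=dh+hd$. This is a null-homotopic chain endomorphism of $T(Y)$, so it suffices to prove that it is invertible. It is natural in $Y$, and $T(Y)$ is the equaliser of $T(UY)\rightrightarrows T(UUY)$. We may therefore assume that $Y=UV$.

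Let $V'$ be the complex $V\oplus A_0$. Then $T(Y)$ is the cone of
$$\Omega B(V\times A)\to\Omega B(V\times A_0)\times_{A_0}A,$$
and its underlying graded object is $\bT(\fC(V'),K)$. Grade it by triples $(w,n,m)$, ordered lexicographically. Here $w$ is the total weight, $n$ is the number of inputs from $V'$, and $m$ is the inner weight.

The terms of $d$ that use the action of $\overline{\fP}$ on $A$ or $A_0$ lower $w$. The remaining terms do not raise $w$. They preserve $n$, except for those using the component $A_0\to K$ of the differential of $A$, which lower $n$. The part of $d$ preserving $(w,n)$ is thus the differential of $\bT_1(V',K)$. By \eqref{inner}, $d$ is the differential of $\bT_0(\gr\,\fC(V'),K)$ plus terms lowering $(w,n,m)$. Since $h$ preserves all three gradings, $\varphi-1$ lowers $(w,n,m)$. So $\varphi$ is invertible.
\end{proof}

\section{Homotopy Theory of Algebras}\label{secalg}

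\subsection{Base Categories}
We need only a few properties of a Koszul category. An object is called acyclic if it is weakly equivalent to $0$.

\begin{defn}
The category $\cM$ is a \textbf{base category} if it is equipped with a combinatorial model structure such that
\begin{enumerate}
\item contractible objects are acyclic, and a morphism is a weak equivalence precisely if its cone is acyclic,
\item direct sums of weak equivalences are weak equivalences, and
\item $V\to\cone(V)$ is a cofibration whenever $V$ is cofibrant.
\end{enumerate}
\end{defn}

By (1), homotopy equivalences are weak equivalences, and so is any morphism homotopic to a weak equivalence.

\begin{example}
Every strong Koszul category is a base category. Indeed, by \cite[Section 3.5]{Kel}, its weak equivalences are the quasi-isomorphisms, direct sums are exact, the generating cofibrations are stable under shifts, and admissible monomorphisms with cofibrant cokernel are cofibrations. This covers the projective and flat model structures considered there.
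\end{example}

From now on $\cM$ is a base category. Recall that $\fP$ is \textbf{admissible} if the transferred model structure on $\Alg$ exists.

\begin{defn}
The operad $\fP$ is \textbf{Hurewicz admissible} if $A\to A\amalg\fP(V)$ is a homotopy equivalence for every algebra $A$ and every contractible $V\in\cM$.
\end{defn}

\begin{example}\label{hurex}
The operad $\fP$ is Hurewicz admissible if $\cE$ is enriched over $\Q$, if $\fP$ is non-symmetric, or if $\fP$ is the non-unital Barratt--Eccles operad. This is the usual path object argument. In each case an algebra $A'$ has a path algebra $A'\otimes J$. In the first case $J=\Q[t,dt]$, and in the others $J$ is the complex of normalised cochains on $\Delta^1$; see \cite{BF} for the last case. Take $A'=A\amalg\fP(V)$. A null-homotopy of $V\to A'$, together with the constant homotopy on $A$, defines an algebra morphism $A'\to A'\otimes J$. This shows that the projection $A'\to A\to A'$ is homotopic to the identity.
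\end{example}

For the rest of this section, $\fP$ is admissible and Hurewicz admissible.

\subsection{Mixed Model Structures}

\begin{prop}\label{mixed}
Let $\cV$ be a set of contractible objects of $\cM$. Adding the morphisms $0\to\fP(V)$, for $V\in\cV$, to both the generating cofibrations and the generating acyclic cofibrations of $\Alg$ gives a combinatorial model structure $\Alg^{\cV}$. It has the same weak equivalences and fibrant objects as $\Alg$, and $Id:\Alg\to\Alg^{\cV}$ is a left Quillen equivalence.
\end{prop}
\begin{proof}
Let $I'$ and $J'$ be the enlarged sets. As we added the same morphisms to both, the $I'$-injectives are exactly the $J'$-injective weak equivalences. In a relative $J'$-cell complex the new cells have initial domain, so they may be attached first. Such a complex is therefore a morphism $A\to A\amalg\fP(V)$ with $V$ contractible, followed by an acyclic cofibration of $\Alg$. So it is a weak equivalence, and an $I'$-cofibration. The recognition theorem \cite[Theorem 2.1.19]{Hov} gives the model structure. Every $A\to0$ has the right lifting property against $0\to\fP(V)$, so the fibrant objects are unchanged. The last claim is clear.
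\end{proof}

A \textbf{mixed cofibration} is a morphism that is a cofibration of $\Alg^{\cV}$ for some $\cV$. Any set of mixed cofibrations consists of cofibrations for a single $\cV$.

\begin{lem}\label{mixing}
Let $f:A\to A'$ and $g:A\to A''$ be Hurewicz cofibrations, and let $e:A'\to A''$ be a morphism of algebras under $A$ that is a homotopy equivalence. If $g$ is a mixed cofibration, then so is $f$.
\end{lem}
\begin{proof}
The morphism $A'\amalg\fP(D(A''))\to A''$ extending $e$ is a split epimorphism and a homotopy equivalence. Its kernel is contractible, so it has a section under $A$. Composing this section with the projection to $A'$ gives a morphism $e':A''\to A'$ under $A$ that is a homotopy equivalence. The same argument, applied to $e'$, gives a section under $A$ of $A''\amalg\fP(D(A'))\to A'$. Thus $f$ is a retract of the mixed cofibration $A\to A''\amalg\fP(D(A'))$.
\end{proof}

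Cofibrations in $\cM$ need not be split, so we also require the following version of the process of killing homology.

\begin{lem}\label{killing}
Every morphism of algebras $f:A\to A'$ factors as $A\to A_\infty\to A'$, where the second morphism is a weak equivalence, and the first is both a cofibration of $\Alg$ and a Hurewicz cofibration. As a graded algebra, $A_\infty=A\amalg\fP(W)$ for some graded object $W$.
\end{lem}
\begin{proof}
Start with $f_0=f$. Given $f_j:A_j\to A'$, let $F_j$ be the desuspension of its cone, and choose a weak equivalence $q_j:V_j\to F_j$ with $V_j$ cofibrant. Giving $q_j$ amounts to giving a morphism $V_j\to A_j$ and an extension of $V_j\to A'$ to $\cone(V_j)$. We get
$$f_{j+1}:A_{j+1}=A_j\amalg_{\fP(V_j)}\fP(\cone(V_j))\to A'.$$
By construction, $V_j\to F_j\to F_{j+1}$ is null-homotopic. Put $A_\infty=\operatorname{colim}A_j$. Each $\fP(V_j)\to\fP(\cone(V_j))$ is a cofibration, and is a Hurewicz cofibration by Proposition \ref{lifting} applied to trivial coalgebras. So it only remains to show that $F_\infty=\operatorname{colim}F_j$ is acyclic.

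The transition morphisms are split monomorphisms. Hence $1-\mathrm{shift}$ is a split monomorphism $\bigoplus F_j\to\bigoplus F_j$ with cokernel $F_\infty$. Its composite with the weak equivalence $\bigoplus q_j$ is homotopic to $\bigoplus q_j$. So $1-\mathrm{shift}$ is a weak equivalence, and $F_\infty$ is acyclic.
\end{proof}

\section{Cooperadic Koszul Duality}\label{secmain}

In this section $\cM$ is a base category, $\alpha$ is split Koszul, $\fP$ is admissible and Hurewicz admissible, and $\fC$ has the PBW property.

\subsection{Factorisation}

\begin{prop}\label{factor}
Every morphism of coalgebras $f:X\to Y$ factors as a split monomorphism $i$, for which $\Omega(i)$ is a mixed cofibration, followed by an $\alpha$-weak equivalence.
\end{prop}
\begin{proof}
Factor $\Omega(f)$ as $\Omega X\to A_\infty\to\Omega Y$ using Lemma \ref{killing}, and put $A=A_\infty\amalg\fP(D(\Omega Y))$. We obtain
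$$\Omega X\xrightarrow{\;g\;}A\xrightarrow{\;p\;}\Omega Y.$$
Here $g$ is a mixed cofibration and a Hurewicz cofibration, and $p$ is a split epimorphism and a weak equivalence.

Let $Z=Y\times_{B\Omega Y}BA$ be the pullback of $B(p)$ along the unit. The morphism $f$ and the adjoint of $g$ define $i:X\to Z$. By Theorem \ref{pullback}, with $A_0=\Omega Y$, the natural morphism $e:\Omega Z\to A$ is a homotopy equivalence. The projection $Z\to Y$ is sent by $\Omega$ to $pe$, so it is an $\alpha$-weak equivalence.

We also have $e\,\Omega(i)=g$. As a graded algebra, $A$ is free on an object having $X$ as a summand. So the restriction of $g$ to $X$ is a split monomorphism. It factors through $i$, which is therefore a split monomorphism too. Then $\Omega(i)$ is a Hurewicz cofibration by Proposition \ref{lifting}, and a mixed cofibration by Lemma \ref{mixing}.
\end{proof}

\subsection{A Quillen Equivalence}
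We use Smith's theorem in the following form \cite[Theorem 1.7 and Proposition 1.15]{Beke}. In a locally presentable category, let $I$ be a set of morphisms. Let $\cW$ be a class of morphisms that is closed under retracts, has the $2$-out-of-$3$ property, and is an accessible, accessibly embedded subcategory of the arrow category. Suppose that the $I$-injectives lie in $\cW$, and that $\mathrm{cof}(I)\cap\cW$ is closed under pushouts and transfinite compositions. Then $\mathrm{cof}(I)$ and $\cW$ are the cofibrations and weak equivalences of a combinatorial model structure.

\begin{thm}[Koszul Duality]\label{main}
There is a combinatorial model structure on $\coAlg$ whose weak equivalences are the $\alpha$-weak equivalences and whose cofibrations are among the split monomorphisms, and a set $\cV$ of contractible objects, such that
$$\Omega:\coAlg\rightleftarrows\Alg^{\cV}:B$$
is a Quillen equivalence.
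\end{thm}
\begin{proof}
Let $\cW$ be the class of $\alpha$-weak equivalences. It is the preimage of the weak equivalences of a combinatorial model category under an accessible functor. So it is accessible and accessibly embedded \cite[Section A.2.6]{HTT}. By \cite[Theorem 2.19]{AR} we may choose a regular cardinal $\lambda$ with the following properties. The arrow category of $\coAlg$ is locally $\lambda$-presentable, $\cW$ is closed under $\lambda$-filtered colimits, and every member of $\cW$ is a $\lambda$-filtered colimit of $\lambda$-presentable arrows in $\cW$.

For each isomorphism class of $\lambda$-presentable arrows $f$, choose a factorisation $f=w_fi_f$ as in Proposition \ref{factor}. Let $I$ be the set of all $i_f$. Choose $\cV$ so that $\Omega(I)$ consists of cofibrations of $\Alg^{\cV}$.

Let $p$ be $I$-injective, and let $f\to p$ be a morphism of arrows with $f$ being $\lambda$-presentable. Lifting against $i_f$ factors it through $w_f\in\cW$, and hence through a $\lambda$-presentable member of $\cW$. So the members of $\cW$ are cofinal in the $\lambda$-filtered diagram of all $\lambda$-presentable arrows over $p$. It follows that $p\in\cW$.

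The functor $\Omega$ preserves colimits, so it sends $\mathrm{cof}(I)$ to cofibrations of $\Alg^{\cV}$. Thus $\mathrm{cof}(I)\cap\cW$ consists of those members of $\mathrm{cof}(I)$ that $\Omega$ sends to acyclic cofibrations. This class is closed under pushouts and transfinite compositions. Smith's theorem now gives the model structure, and $\Omega$ is left Quillen. The cofibrations are split monomorphisms, since the members of $I$ are and colimits are computed in $\cM$.

Finally, let $\Omega X\to A$ be any morphism of algebras. It is the composite of $\Omega$ of its adjoint $X\to BA$ with the counit, and the counit is a weak equivalence by Lemma \ref{counit}. So it is a weak equivalence precisely if its adjoint is.
\end{proof}

Together with Proposition \ref{mixed}, this proves Theorem \ref{intromain}.

\section{Necessity of the PBW Property}\label{secconverse}

Let $\fP$ be a quadratic Koszul operad over $\Q$, generated in arities at least $2$, and let $\alpha:\fC\to\fP$ be the canonical morphism from its Koszul dual cooperad. Both are graded by the usual weight. Acyclic complexes of $\Q[\Sigma_n]$-modules are contractible, so $\alpha$ is split Koszul in any $\cM$ enriched over $\Q$.

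\begin{thm}\label{converse}
The following are equivalent.
\begin{enumerate}
\item The cooperad $\fC$ has the PBW property.
\item The conclusion of Theorem \ref{main} holds in every base category enriched over $\Q$ in which $\fP$ is admissible.
\item Over $\Q[t]$, with quasi-isomorphisms as the weak equivalences of algebras, $\coAlg$ has a model structure whose weak equivalences are the $\alpha$-weak equivalences and in which all cofree coalgebras $\fC(V)$ are fibrant.
\end{enumerate}
\end{thm}

This contains Theorem \ref{introconverse}, because all operads are admissible in a Koszul category enriched over $\Q$ \cite[Section 2.3]{Kel}, and the projective model structure over $\Q[t]$ is strong Koszul.

\begin{proof}
Theorem \ref{main} and Example \ref{hurex} give $(1)\Rightarrow(2)$. For the projective model structure over $\Q[t]$ all algebras are fibrant, so $(2)\Rightarrow(3)$. Assume (3). Put $R=\Q[t]$, and write $\overline{X}=X/tX$.

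\emph{Step 1: a test coalgebra.} Let $V_0$ and $L$ be infinite-dimensional $\Q$-vector spaces in degree $0$, and let $t$ act by zero on $V_0$. Put $S=L\otimes_\Q R[t^{-1}]/R$, and regard $V_0\oplus S$ as a trivial coalgebra. Since $S\otimes_RS=S\otimes_RV_0=0$, we have
$$\Omega(V_0\oplus S)=\fP(V_0)\times S,$$
with $S$ a trivial algebra. Let $\Lambda=R\oplus Re$ be the commutative algebra with $|e|=1$ and $de=t$. Let $\widetilde{S}$ be the complex $L\otimes_\Q R\to L\otimes_\Q R[t^{-1}]$, in degrees $1$ and $0$. Then
$$F=(\fP(V_0)\otimes_\Q\Lambda)\times\widetilde{S}\longrightarrow\Omega(V_0\oplus S)$$
is a quasi-isomorphism of algebras. As $F$ is degree-wise flat, $\overline{F}$ is its derived reduction modulo $t$. We have $\overline{F}=(\fP(V_0)\otimes_\Q\Q[e])\times sL$. So the $\Q$-algebra $A=\fP(V_0)\times sL$ is a retract of $\overline{F}$.

\emph{Step 2: a cofibrant replacement.} Choose an $\alpha$-weak equivalence $Y\to V_0\oplus S$ with $Y$ cofibrant. By Lemma \ref{counit}, $\Omega$ and $B$ induce inverse equivalences of homotopy categories. Since $B(sL)=\fC(sL)$ is fibrant, the class of $\Omega Y\simeq F\to sL$ is represented by a morphism of coalgebras $Y\to\fC(sL)$. Together with $Y\to V_0$, this gives a morphism of algebras $\Omega Y\to A$. It represents the class of $F\to\overline{F}\to A$, and it sends the generators $Y$ into $V_0\oplus sL$.

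This morphism factors through a morphism of $\Q$-algebras $\varphi:\Omega\overline{Y}\to A$. By the derived adjunction between $R$-algebras and $\Q$-algebras, the retraction $\overline{F}\to A$ factors through $\varphi$ in the homotopy category of $\Q$-algebras. So $\varphi$ has a section in that category.

Let $g:\overline{Y}\to BA$ be adjoint to $\varphi$. By Lemma \ref{counit}, $\Omega(g)$ also has a section in the homotopy category. Over $\Q$ all cobar constructions are cofibrant, by Proposition \ref{lifting}. Applying the left Quillen functor of indecomposables, we find that $g$ is surjective on homology. Now $BA=\fC(\fP(V_0)\oplus sL)$ is graded by the weight in $\fP$, which its differential raises by one. The morphism $g$ lands in $\fC(V_0\oplus sL)$. Hence the homology of $BA$ is concentrated in $\fP$-weight $0$.

\emph{Step 3: cofreeness.} Let $N$ be the right $\fC$-comodule $\fC(V\oplus K)$. Then $BA$ is the value at $(V_0,sL)$ of the twisted composite product $N\circ_\alpha\fP$, formed in the variable $V$. In characteristic zero, a sequence vanishes if its value on these infinite-dimensional spaces does. So the homology of $N\circ_\alpha\fP$ is concentrated in $\fP$-weight $0$, where it is a weight-graded subsequence $G\subset N$.

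Choose a weight-preserving retraction $r:N\to G$, and consider the comodule map $r\rho:N\to G\circ\fC$. Since $\fC\circ_\alpha\fP\simeq I$, the induced map
$$N\circ_\alpha\fP\to G\circ(\fC\circ_\alpha\fP)$$
is a quasi-isomorphism. Suppose that $r\rho$ is an isomorphism in weights less than $w$. In total weight $w$, the displayed map is then an isomorphism on the subcomplexes of positive $\fP$-weight. The quotients are the weight $w$ parts of $N$ and $G\circ\fC$, with zero differential. So $r\rho$ is an isomorphism in weight $w$, and (1) follows by induction.
\end{proof}

\begin{example}
Suppose that $\fP$ is finitely generated and binary. Dualising the part of \eqref{pbw} that is linear in $K$ shows that the derivative $\partial\fP^!$ is a free right $\fP^!$-module. By \cite[Theorem 2.4 and the examples there]{Kho}, this fails when $\fP^!$ is the Poisson, permutative, or Leibniz operad. So (3) fails for Poisson, pre-Lie, and Zinbiel algebras.
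\end{example}

\section{Examples, Applications, and Counterexamples}\label{secex}

\subsection{The Classical Dualities and the Bar Construction}

\begin{cor}\label{examples}
Let $\cM$ be a strong Koszul category. The conclusion of Theorem \ref{main} holds for
\begin{enumerate}
\item the duality between coassociative coalgebras and associative algebras;
\item the dualities between cocommutative coalgebras and Lie algebras, and between Lie coalgebras and commutative algebras, if $\cM$ is enriched over $\Q$;
\item the universal twisting morphism $\pi:B\fP\to\fP$, for any augmented operad $\fP$ in $\cM$ with $\fP(0)=0$ that is admissible and Hurewicz admissible. The last two conditions are automatic if $\fP$ is non-symmetric or $\cM$ is enriched over $\Q$.
\end{enumerate}
\end{cor}
\begin{proof}
Non-symmetric operads, and all operads over $\Q$, are admissible by \cite[Section 2.3]{Kel} and Hurewicz admissible by Example \ref{hurex}. The PBW property is Example \ref{pbwex}. It remains to check that the twisting morphisms are split Koszul. For (2) this was noted in Section \ref{secconverse}. For (1), the non-symmetric Koszul complex is, in each positive weight, a bounded acyclic complex of free abelian groups.

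For (3), place all of $\overline{\fP}$ in weight $1$, and grade $\fC=B\fP$ by the number of vertices. Then the positive weight part of $\gr\,\fP\circ_{\gr\,\pi}\gr\,\fC$ is $\overline{\fC}\oplus(\overline{\fP}\circ\fC)$. Its twisted differential is the isomorphism from the first summand to the second that removes the root vertex. So it is contractible.
\end{proof}

This applies to modules over any commutative differential graded ring, to sheaves of $\mathcal{O}_X$-modules with the flat model structure, and to $Ch(Ind(Ban_k))$ for any Banach ring $k$; see \cite[Sections 3.6 and 6]{Kel}. For a projective model structure the generating acyclic cofibrations have the form $0\to V$ with $V$ contractible, so Hurewicz admissibility implies admissibility. Hence (3) also covers $E_\infty$-algebras over any commutative ring.

\begin{rem}\label{allkoszul}
Let $\fP$ be as in (3), and let $\alpha:\fC\to\fP$ be as in Subsection \ref{subsectw} and Koszul in the sense of \cite{Kel}. It need not be split Koszul, and $\fC$ need not have the PBW property. We have $\alpha=\pi f$ for a morphism of cooperads $f:\fC\to B\fP$, and $\Omega_\pi f_*=\Omega_\alpha$. So $f_*$ induces an equivalence from the coalgebra side of Kelly's theorem to the $(\infty,1)$-category presented by the model category of conilpotent $B\fP$-coalgebras.
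\end{rem}

\subsection{Non-existence of Model Structures}
In the last two subsections, $(R,a)$ is either $(\Z,2)$ or $(\Q[t],t)$, and the weak equivalences of algebras are the quasi-isomorphisms.

Let $\fP$ be the free non-symmetric operad on one binary operation $\mu$, and let $\alpha:\fC\to\fP$ be the canonical morphism from its Koszul dual cooperad. An algebra is a complex with an arbitrary product. As a graded object, $\Omega X=X\oplus\mu(\Omega X\otimes\Omega X)$, with $\mu$ injective, and on $X$ the differential is $d_X-\mu\overline{\Delta}$. The morphism $\alpha$ is split Koszul. Indeed, its Koszul complex is a sum over planar binary trees of tensor products of contractible two-term complexes, with one factor for each vertex whose inputs are both leaves.

\begin{prop}\label{mag}
For this $\alpha$, there is no model structure on $\coAlg$ whose weak equivalences are the $\alpha$-weak equivalences.
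\end{prop}
\begin{proof}
Suppose that there is one, and let $W$ be a complex. We first show that
\begin{equation}\label{inj}
H(W\otimes^{\mathbb{L}}\Omega X)\to H(W\otimes\Omega X)
\end{equation}
is injective whenever $X$ is cofibrant. Regard $W$ as a trivial coalgebra. The complex $W\otimes\Omega X$ is a natural direct summand of $\Omega(W\oplus X)$. If $X\to X'$ is an acyclic cofibration, then so is its pushout $W\oplus X\to W\oplus X'$. By Ken Brown's lemma, $W\otimes\Omega(-)$ preserves weak equivalences between cofibrant coalgebras.

Choose a surjective quasi-isomorphism $F\to\Omega X$ with $F$ degree-wise free, and lift the product of $\Omega X$ to a product on $F$. By Lemma \ref{counit}, $X\to B\Omega X\leftarrow BF$ are weak equivalences, and $\Omega BF$ is homotopy equivalent to $F$. So \eqref{inj} is bijective for $BF$, and hence injective for a cofibrant replacement $X_1\to BF$. The cofibrant coalgebras $X$ and $X_1$ are weakly equivalent, so they are joined by a zigzag of weak equivalences between cofibrant coalgebras. This proves the claim.

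Now let $X\to V$ be a cofibrant replacement of the trivial coalgebra $V=R/a$, placed in degree $0$. Put $A=\Omega X$, so that $H(A)=\fP(V)$ is concentrated in degree $0$. Let $W=V\otimes V$, and let $q:A\to\fP(V)\to W$ be the projection. This is a chain map that vanishes on $X\subset A$ and is split surjective on homology. Since $\mathrm{Tor}_1(W,\fP(V))\neq0$, there is a class in $H_1(A\otimes^{\mathbb{L}}A)$ with non-zero image in $H_1(W\otimes^{\mathbb{L}}A)$. Let $z\in A\otimes A$ be a cycle representing its image in $H_1(A\otimes A)$. By \eqref{inj}, $(q\otimes1)z$ is not a boundary.

However, $H_1(A)=0$, so $\mu z=d(x+\mu z')$ for some $x\in X$ and $z'\in A\otimes A$. Comparing components in $\mu(A\otimes A)$ gives $z=dz'-\overline{\Delta}x$. As $\overline{\Delta}x\in X\otimes X$, we get $(q\otimes1)z=d(q\otimes1)z'$, a contradiction.
\end{proof}

\subsection{Non-existence of the Left-Transferred Structure}
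Finally, consider associative algebras over $\Z$, or Lie algebras over $\Q[t]$. We use the classical shift convention, in which $\Omega Y$ is generated by the desuspension of a coassociative or cocommutative coalgebra $Y$.

\begin{prop}\label{noleft}
In both cases, no model structure on $\coAlg$ has the $\alpha$-weak equivalences as its weak equivalences and makes $\Omega$ left Quillen for the model structure on $\Alg$ transferred from the projective or the flat one.
\end{prop}
\begin{proof}
Let $Y=(R/a^2)x$, in degree $0$, with $\overline{\Delta}x=a\,x\otimes x$. This is a conilpotent cocommutative coalgebra, and its module of primitives is $aY$. If such a model structure existed, there would be an $\alpha$-weak equivalence $f:X\to Y$ with $\Omega X$ cofibrant. Taking indecomposables shows that $X$ would be torsion-free.

Let $F_nX$ be the kernel of the iterated coproduct $X\to X^{\otimes(n+1)}$, so that $F_0X=0$ and $X=\bigcup F_nX$. Each $X/F_nX$ is torsion-free, hence flat. The inclusion $\overline{\Delta}F_nX\subset F_{n-1}X\otimes F_{n-1}X$ therefore follows from the same statement over the fraction field. If $f(F_{n-1}X)\subset aY$, then $\overline{\Delta}f(F_nX)\subset a^2(Y\otimes Y)=0$, so $f(F_nX)\subset aY$. By induction, $f(X)\subset aY$.

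The algebra $\Omega Y$ has one generator $u$, in degree $-1$, and is killed by $a^2$. So the image of $\Omega(f)$ lies in the span of $au$. But $H_{-2}(\Omega Y)\cong R/a$, generated by $u^2$ or by $[u,u]$. Thus $\Omega(f)$ is not a quasi-isomorphism.
\end{proof}

\end{document}
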